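\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,mathtools}
\usepackage{color}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\p}[1]{\mathcal{#1}}
\newcommand{\bemph}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\casc}{\mathsf{Casc}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Tr}{Tr}
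\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A positive rule for quiver moduli and Kac polynomials]{A positive rule for Betti numbers of quiver moduli and for Kac polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a cancellation-free combinatorial rule for the quantized Donaldson--Thomas invariants of an arbitrary quiver at an indivisible dimension vector and a generic stability, that is, for the Betti numbers of fine quiver moduli. The same rule gives every coefficient of the Kac polynomial at an indivisible dimension vector, and hence the Betti numbers of smooth Nakajima quiver varieties. In particular, all these numbers are in $\#\mathrm{P}$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite quiver $Q$, with loops and oriented cycles allowed, and a dimension vector $d$.
Konvalinka, Reineke and Tewari \cite{KRT21} showed that the numerical Donaldson--Thomas (DT) invariants of loop quivers count orbits of break divisors. This was a step toward Efimov's question \cite[\S 4]{Efi12} about the combinatorics behind his positivity theorem. Reineke, Rhoades and Tewari \cite{RRT22} extended the count to symmetric quivers with a loop at every vertex. Here we consider the question for arbitrary quivers, and we keep the quantum parameter.

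Two families of polynomials are involved. When $Q$ is not symmetric, its DT invariants depend on a stability $\theta$. If $d$ is indivisible and $\theta$ is generic, the invariant is the Poincar\'e polynomial $P_{d,\theta}$ of the smooth moduli space of $\theta$-stable representations. The second family consists of the Kac polynomials $A_d(q)$, which count absolutely indecomposable representations over $\mathbb{F}_q$ \cite{Kac83}. Their coefficients are nonnegative by work of Crawley-Boevey and Van den Bergh \cite{CBV04} for indivisible $d$, and of Hausel, Letellier and Rodriguez-Villegas \cite{HLRV13} in general. In both families the known reason for positivity is cohomological, and the general formulas of Reineke \cite{Rei03} and Hua \cite{Hua00} are alternating sums of rational functions. Reineke asked for a combinatorial description of the cohomology already for certain Kronecker moduli \cite[Question 6.8]{Rei04}.

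Positive formulas are known in special cases. When all entries of $d$ equal $1$, one counts spanning trees; see \cite{HS02}. Framed moduli with trivial stability have cells indexed by forests \cite{ER09}. The tight gradings of Burcroff, Lee and Mou \cite{BLM25} count the Euler characteristics of framed moduli of complete bipartite quivers. The flow tree formula \cite{AP19,AB22} applies to every quiver, but its input consists of rational invariants, so signs and denominators appear once $d$ has an entry larger than $1$.

We have two aims. First, we define finite weighted sets of \emph{cascades}, which are short sequences of decorated rooted trees. Theorem~\ref{thm:cascade} shows that cascades count the coefficient at any indivisible vector of any wall of a skew-symmetric quantum cluster scattering diagram. Davison and Mandel \cite{DM21} proved that these coefficients are positive using cohomological DT theory. Our proof uses only formal series and the pentagon identity.

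Second, we attach to $Q$ two infinite quivers $\widehat Q$ and $\widetilde Q$. Our main result, Theorem~\ref{thm:main}, states that for every $Q$, every indivisible $d$ and every generic $\theta$,
\[
P_{d,\theta}(v)=v^{1-\chi(d,d)}\sum_{C\in\casc(\widehat Q,d,\theta)}v^{\wt(C)},
\qquad
A_d(v^2)=v\sum_{C\in\casc(\widetilde Q,d,\theta)}v^{\wt(C)},
\]
where $\chi$ is the Euler form. The second identity gives an elementary proof, starting from Hua's formula, of Kac's positivity conjecture for indivisible $d$. It also gives a positive rule for the Betti numbers of smooth Nakajima quiver varieties. A cascade has polynomial size and can be checked in polynomial time. So all of these numbers are in $\#\mathrm{P}$ (Corollary~\ref{cor:sharpP}), which is the formal meaning of `combinatorial interpretation' proposed in \cite{Pak22}.

The proof alternates two known reductions. Attractor flow \cite{KS14,GHKK18,AP19,AB22} reduces a quiver to generalized Kronecker quivers, and there it stops. Torus localization \cite{Rei09,Wei13,BF22} replaces a quiver by a covering quiver, and it stops at trees. Each applies where the other stops. The obstacle to combining them is that flows produce divisible dimension vectors, for which the moduli spaces are singular. We therefore recast localization as a homomorphism of Lie algebras, which makes sense for all dimension vectors. We then apply it to a whole flow tree at once, and extract a coefficient only at the root.

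Indivisibility is needed for that last step. Thus we do not obtain a rule for divisible $d$, and in particular we do not recover the count in \cite{KRT21}. Nor do we claim that cascades index the cells of a paving.

\section{Quantum tori, wall series, and attractor flows}
\label{sec:walls}

We write $[k]=\{1,\dots,k\}$ and $q=v^2$, and $[z^a]F$ denotes a coefficient of $F$. A vector is \bemph{indivisible} if its entries have greatest common divisor $1$. The results of this section are versions of standard facts on wall-crossing structures \cite{KS14,GHKK18}. We prove them in the form that we need.

\subsection{Wall series}
Let $I$ be a set, possibly infinite. Let $\bZ I$ be the free abelian group with basis $(e_i)_{i\in I}$, and let $\la\cdot,\cdot\ra$ be an integral skew-symmetric form on it. We order $\bN I$ entrywise. The \bemph{quantum torus} $\bT_I$ consists of all formal sums $\sum_{a\in\bN I}c_az^a$ with $c_a\in\bQ(v)$, multiplied by the rule
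\[
z^az^b=v^{\la a,b\ra}z^{a+b}.
\]
A \bemph{stability} is a linear map $\theta:\bZ I\to\bQ^r$, where $\bQ^r$ is ordered lexicographically. We write $(\theta,\eta)$ for the concatenation of two stabilities, and we put $\gamma^\vee\coloneqq\la\cdot,\gamma\ra$.

By induction on exponents, every $G\in\bT_I$ with constant term $1$ factors uniquely as
\[
G=G^+_\theta\,G^0_\theta\,G^-_\theta,
\]
where the factors have constant term $1$ and their other exponents satisfy $\theta>0$, $\theta=0$ and $\theta<0$ respectively. Uniqueness gives $G^0_{(\theta,\eta)}=(G^0_\theta)^0_\eta$. If $G$ is supported on a submonoid, so are its factors. Their coefficients at $z^a$ depend only on the coefficients of $G$ and the signs of $\theta$ at vectors $b\leq a$.

Let $\gamma\in\bN I$ be indivisible with $\theta(\gamma)=0$. The \bemph{wall series} $W_{\gamma,\theta}(G)\in1+x\bQ(v)[[x]]$ is defined by
\[
\log W_{\gamma,\theta}(G)\coloneqq\sum_{n\geq1}x^n\,[z^{n\gamma}]\log G^0_{(\theta,\gamma^\vee)}.
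\]
We call $W_{\gamma,0}(G)$ the \bemph{initial series} of $G$ at $\gamma$.

\begin{lemma}\label{lem:initial}
\begin{enumerate}
\item If $\eta(\gamma)=0$, then $W_{\gamma,(\theta,\gamma^\vee,\eta)}(G)=W_{\gamma,\theta}(G)$.
\item There is a unique $G$ with any prescribed collection of initial series.
\end{enumerate}
\end{lemma}
\begin{proof}
The element $H=G^0_{(\theta,\gamma^\vee)}$ is supported on $\ker\gamma^\vee$. If $a,b\in\ker\gamma^\vee$ and $a+b\in\bN\gamma$, then $\la a,b\ra=\la a,a+b\ra=0$. So in the Baker--Campbell--Hausdorff expansion of $\log(H^+_\eta H^0_\eta H^-_\eta)$, only $\log H^0_\eta$ contributes to $z^{n\gamma}$. This proves (1).

The coefficient $[z^a]\log G^0_{a^\vee}$ equals $[z^a]G$ plus an expression in the $[z^b]G$ with $b<a$. This proves (2).
\end{proof}

A \bemph{system} $\p S$ consists of a set $I$, a skew form on $\bZ I$, and a series $g_i\in1+x\bQ(v)[[x]]$ for each $i\in I$. Let $G(\p S)$ be the element whose initial series is $g_i$ at $e_i$, and $1$ at every other indivisible vector. We abbreviate $W_{\gamma,\theta}(G(\p S))$ to $W_{\gamma,\theta}(\p S)$. This series depends only on the restrictions of $\p S$ and $\theta$ to the support of $\gamma$. In particular $W_{e_i,\theta}(\p S)=g_i$.

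The basic series is the \bemph{quantum dilogarithm}
\[
E(x)\coloneqq\sum_{n\geq0}\frac{v^{-n^2}x^n}{(q^{-1})_n}=1+\frac{x}{v-v^{-1}}+\cdots,
\qquad (q^{-1})_n\coloneqq\prod_{j=1}^n(1-q^{-j}).
\]
It satisfies $E(qx)=(1+vx)E(x)$, as well as the pentagon identity \cite{FK94,Kel11}
\begin{align}\label{eq:pentagon}
E(z^a)E(z^b)=E(z^b)E(z^{a+b})E(z^a)\qquad\text{if }\la a,b\ra=1.
\end{align}
When all $g_i$ equal $E$, the wall series for generic $\theta$ are the wall functions of the quantum cluster scattering diagram.

\begin{lemma}\label{lem:triangular}
Let $I=I_1\sqcup I_2$ with $\la e_i,e_j\ra\geq0$ for all $i\in I_1$ and $j\in I_2$. Let $\p S_1,\p S_2$ be the restrictions of $\p S$. Then $G(\p S)=G(\p S_1)G(\p S_2)$.
\end{lemma}
\begin{proof}
Write $G_i=G(\p S_i)$. We must show that $G_1G_2$ has initial series $1$ at $\gamma=\gamma'+\gamma''$ whenever $\gamma'\in\bN I_1$ and $\gamma''\in\bN I_2$ are nonzero. Choose $\eta$ with $\eta(\gamma)=0<\eta(\gamma')$, and put $\theta=(\gamma^\vee,\eta)$. As $\gamma^\vee(\gamma')=\la\gamma',\gamma''\ra\geq0$, we have $\theta(\gamma')>0$. Factoring with respect to $\theta$ gives
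\[
(G_1G_2)^0=(G_1^0G_1^-G_2^+G_2^0)^0.
\]
The right side is supported on the monoid $\{a:\theta(a|_{I_1})\leq0\}$, which contains no positive multiple of $\gamma$. Now apply Lemma~\ref{lem:initial}(1).
\end{proof}

Join $i,j\in I$ by an edge if $\la e_i,e_j\ra\neq0$, and call a nonzero vector \bemph{connected} if its support is connected. Suppose that a support splits into two parts with no edge between them. The two factors given by Lemma~\ref{lem:triangular} on this support then commute. Hence $\log G(\p S)$ and every $\log G(\p S)^0_\theta$ are supported on connected vectors.

\subsection{Attractor flows}
Given $\p S$ and $\theta$, define a new system $\p S_\theta$ as follows. It is indexed by the connected indivisible $\alpha\in\bN I$ with $\theta(\alpha)=0$. Its form is pulled back along $\pi:e_\alpha\mapsto\alpha$, and its series at $\alpha$ is $W_{\alpha,\theta}(\p S)$. We also write $\pi$ for the algebra map $z^\beta\mapsto z^{\pi\beta}$.

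This map commutes with factorization. Moreover, $\pi\beta=\ell\gamma$ implies $\beta^\vee=\ell\,\gamma^\vee\pi$. So for $H$ in the quantum torus of $\p S_\theta$ and $\eta(\gamma)=0$, we have
\begin{align}\label{eq:push}
W_{\gamma,\eta}(\pi H)(x)=\prod_{\ell\geq1}\ \prod_{\substack{\beta\text{ indivisible}\\ \pi\beta=\ell\gamma}}W_{\beta,\eta\pi}(H)(x^\ell).
\end{align}

\begin{lemma}\label{lem:local}
We have $G(\p S)^0_\theta=\pi G(\p S_\theta)$.
\end{lemma}
\begin{proof}
The initial series of the left side at $\gamma$ is $W_{\gamma,\theta}(\p S)$ if $\gamma$ is connected and $\theta(\gamma)=0$, and it is $1$ otherwise. By \eqref{eq:push} with $\eta=0$, the right side has the same initial series.
\end{proof}

Now let $I=[k]$ with $k\geq2$, let $\gamma$ be indivisible with positive entries, and let $\theta(\gamma)=0$. Extend $\theta$ to the stability
\[
\theta_0(a)\coloneqq\bigl(\theta(a),\ \la a,\gamma\ra,\ \gamma_1a_2-\gamma_2a_1,\ \dots,\ \gamma_1a_k-\gamma_ka_1\bigr),
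\]
whose kernel is $\bZ\gamma$. For a vector $t$ in the target of $\theta_0$, put
\[
\theta_t(a)\coloneqq\theta_0(a)+\la a,\gamma\ra\,t.
\]
The kernel of $\theta_t$ meets $\ker\gamma^\vee$ in $\bZ\gamma$, so it has rank at most $2$.

A \bemph{splitting} of $(\gamma,\theta)$ of level $\ell\geq1$ is an unordered decomposition
\[
\ell\gamma=\beta_1\alpha_1+\cdots+\beta_p\alpha_p,\qquad p\geq2,
\]
subject to three conditions:
\begin{itemize}
\item the $\alpha_h\in\bN I$ are distinct, connected and indivisible;
\item $\beta=(\beta_1,\dots,\beta_p)$ is an indivisible vector of positive integers;
\item there is a $t>0$ with $\theta_t(\alpha_h)=0$ for all $h$.
\end{itemize}
The vector $t$ is unique, since it equals $-\theta_0(\alpha_h)/\la\alpha_h,\gamma\ra$ for any $\alpha_h\neq\gamma$. We regard $\beta$ as the vector $\sum_h\beta_he_{\alpha_h}$ for the system $\p S_{\theta_t}$. There are finitely many splittings of each level.

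\begin{proposition}\label{prop:flow}
We have
\[
W_{\gamma,\theta}(\p S)(x)=\prod_{\text{splittings}}W_{\beta,-\beta^\vee}(\p S_{\theta_t})(x^\ell).
\]
\end{proposition}
\begin{proof}
Work modulo $x^{n+1}$, so that only the signs of a stability on the vectors $0\leq a\leq n\gamma$ matter. If $\la a,\gamma\ra=0$, then $\theta_t(a)$ is independent of $t$. Otherwise $\theta_t(a)=\la a,\gamma\ra(t-t_a)$ for some $t_a\neq0$. Call the finitely many positive $t_a$ critical.

The series $W_{\gamma,\theta_t}(\p S)$ is constant between consecutive critical values. At $t=0$ it equals $W_{\gamma,\theta}(\p S)$ by Lemma~\ref{lem:initial}(1). Beyond all critical values, $\theta_t$ has the signs of $(\gamma^\vee,\theta_0)$. There the series equals the initial series at $\gamma$, which is $1$.

Just below a critical value $t$ the signs are those of $(\theta_t,-\gamma^\vee)$, and just above they are those of $(\theta_t,\gamma^\vee)$. By Lemma~\ref{lem:local} and \eqref{eq:push}, the series just below $t$ is the product of $W_{\beta,-\beta^\vee}(\p S_{\theta_t})(x^\ell)$ over all indivisible $\beta$ with $\pi\beta=\ell\gamma$. The only possible $\beta$ with one-element support is $e_\gamma$. It contributes $W_{\gamma,\theta_t}(\p S)$, which is the series just above $t$. (If $\gamma$ is not connected, this factor is absent and the series is $1$.) The remaining $\beta$ are the splittings that belong to $t$.
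\end{proof}

\section{The maps \texorpdfstring{$\Phi$}{Phi} and \texorpdfstring{$\Tr$}{Tr}}
\label{sec:trace}

Let $I$ be a finite set with a skew form. A \bemph{covering} of $I$ consists of a set $J$ with a free action of an infinite cyclic group generated by $\tau$, a $\tau$-invariant skew form on $\bZ J$, and a $\tau$-invariant linear map $a\mapsto\bar a$ from $\bZ J$ to $\bZ I$. We require the following.
\begin{itemize}
\item Each $\bar e_j$ lies in $\bN I\setminus\{0\}$, and each value of $\bar e_j$ occurs for only finitely many orbits of $j$.
\item For all $a,b$, almost all of the integers $\la a,\tau^nb\ra$ with $n\in\bZ$ vanish, and their sum is $\la\bar a,\bar b\ra$.
\end{itemize}
It follows that only finitely many orbits of connected vectors in $\bN J$ lie over a given $d\in\bN I$.

Call an element of $\bT_J$ \bemph{bounded} if it has finitely many exponents over each $d$. The bounded elements form a subalgebra. Define a linear map $\Phi$ from this subalgebra to $\bT_I$ by
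\begin{align}\label{eq:s}
\Phi(z^a)\coloneqq v^{s(a)}z^{\bar a},\qquad s(a)\coloneqq\sum_{n>0}\la a,\tau^na\ra.
\end{align}
For a covering quiver, $s(a)$ is the difference between the ranks of the attracting and repelling bundles of a torus fixed component; compare \cite{Wei13,BF22}. We will not need this interpretation.

For $a,b\in\bN J$ put $p_n=\la a,\tau^nb\ra$ and $S_k=\sum_{n\geq k}p_n-\sum_{n<k}p_n$. Then $s(a+\tau^kb)=s(a)+s(b)+\sum_{n>k}p_n-\sum_{n<k}p_n$, and so
\begin{align}\label{eq:Sk}
\begin{split}
\Phi(z^az^{\tau^kb})&=v^{s(a)+s(b)+S_k}z^{\bar a+\bar b},\\
\Phi(z^{\tau^kb}z^a)&=v^{s(a)+s(b)+S_{k+1}}z^{\bar a+\bar b}.
\end{split}
\end{align}
Note that $S_{-k}=\la\bar a,\bar b\ra=-S_k$ for large $k$. Hence, for finite sums $X,Y\in\bT_J$ and all large $k$,
\begin{align}
\Phi(YX)&=\Phi(X\cdot\tau Y),\label{eq:cyclic}\\
\Phi(X\cdot\tau^{-k}Y)&=\Phi(X)\Phi(Y),\qquad \Phi(X\cdot\tau^{k}Y)=\Phi(Y)\Phi(X).\label{eq:far}
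\end{align}

For a bounded $\xi$ with no constant term, put $\Sigma\xi\coloneqq\sum_{n\in\bZ}\tau^n\xi$. Let $\mathfrak p$ be the space of all such sums, and set $\tr(\Sigma\xi)\coloneqq\Phi(\xi)$. This is well defined, because $\Phi$ is $\tau$-invariant and $\tau$ acts freely on nonzero vectors.

\begin{lemma}\label{lem:trace}
The space $\mathfrak p$ is closed under commutators, and $\tr:\mathfrak p\to\bT_I$ is a homomorphism of Lie algebras.
\end{lemma}
\begin{proof}
It suffices to treat monomials $X,Y$. We have $[\Sigma X,\Sigma Y]=\Sigma\bigl(\sum_k[X,\tau^kY]\bigr)$, and the inner sum is finite. By \eqref{eq:cyclic},
\[
\sum_k\Phi([X,\tau^kY])=\sum_k\bigl(\Phi(X\cdot\tau^kY)-\Phi(X\cdot\tau^{k+1}Y)\bigr).
\]
By \eqref{eq:far}, this telescopes to $[\Phi(X),\Phi(Y)]$.
\end{proof}

We obtain a group homomorphism $\Tr$ on $\exp\mathfrak p$, given by $\Tr(G)\coloneqq\exp\tr\log G$. The Lie algebra $\mathfrak p$ is the product of its components over the vectors $d\in\bN I$, and $\tr$ respects this grading. Let $\theta$ be a stability on $\bZ I$, and use the same letter for its pullback to $\bZ J$. The three factors of any $G\in\exp\mathfrak p$ can be constructed inside $\exp\mathfrak p$, one degree at a time. By uniqueness,
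\begin{align}\label{eq:trace_theta}
\Tr(G^0_\theta)=(\Tr G)^0_\theta.
\end{align}
If $\p S$ is a $\tau$-invariant system on $J$, then $\log G(\p S)$ is $\tau$-invariant and supported on connected vectors. Thus $G(\p S)\in\exp\mathfrak p$.

The next lemma is needed only in Section~\ref{sec:quivers}.

\begin{lemma}\label{lem:product}
Let $h$ be bounded with constant term $1$. Then the ordered product $\Pi=\cdots(\tau^{-1}h)\,h\,(\tau h)\cdots$ lies in $\exp\mathfrak p$, and $\Tr\Pi=\Phi(h)$.
\end{lemma}
\begin{proof}
Fix $N$ and discard all $z^a$ for which the entries of $\bar a$ sum to more than $N$. Then $\xi=\log h$ is a finite sum. An iterated commutator of translates $\tau^n\xi$ vanishes unless it has at most $N$ entries and the integers $n$ involved lie within a bounded distance of each other. Hence $\log\Pi\in\mathfrak p$.

Replace $h$ by $\exp(u\xi)$ for a scalar variable $u$, and let a dot denote $d/du$. Put $\xi_0=\xi$ and $\xi_k=(\tau^{-k}h)\,\xi_{k-1}\,(\tau^{-k}h)^{-1}$. By the previous paragraph, $\xi_k$ equals a fixed element $\xi_\infty$ for large $k$. The product rule gives $\dot\Pi\,\Pi^{-1}=\Sigma\xi_\infty$. The left side is a Lie series in $\log\Pi$ and its derivative. So Lemma~\ref{lem:trace} shows that $F=\Tr\Pi$ satisfies $\dot F=\Phi(\xi_\infty)F$.

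On the other hand, \eqref{eq:cyclic} gives
\[
\Phi(\xi_k\cdot\tau^{-k}h)=\Phi(\tau^{-k}h\cdot\xi_{k-1})=\Phi(\xi_{k-1}\cdot\tau^{-k+1}h).
\]
This quantity is therefore independent of $k$. For $k=0$ it is $\Phi(\dot h)$, and for large $k$ it is $\Phi(\xi_\infty)\Phi(h)$ by \eqref{eq:far}. Thus $F$ and $\Phi(h)$ solve the same differential equation, and both equal $1$ at $u=0$.
\end{proof}

\section{Towers, pieces, and cascades}
\label{sec:cascades}

\subsection{The rule}
The definitions in this subsection involve only rooted trees and linear algebra over $\bQ$.

A \bemph{tower} is either a \bemph{leaf} or a tuple
\[
T=(T_1,\dots,T_k;B,\gamma,\theta),\qquad k\geq2.
\]
Here the \bemph{branches} $T_i$ are towers, $B$ is an integral skew form on $\bZ^k$, the vector $\gamma\in\bZ^k$ is indivisible with positive entries, and $\theta$ is a stability with $\theta(\gamma)=0$. So a tower is a finite rooted tree with decorated internal nodes. Its \bemph{size} is $|T|=1$ for a leaf, and $|T|=\sum_i\gamma_i|T_i|$ otherwise.

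At a node with two branches, we always number them so that $m\coloneqq B(e_1,e_2)\geq0$. Such a node is \bemph{live} if $m>0$ and $\theta(e_1)<0$. A tower is \bemph{reduced} if every internal node has two branches and $m=1$. It is \bemph{elementary} if, in addition, every internal node is live and has $\gamma=(1,1)$.

We need one more piece of notation. Suppose we are given towers $(U_j)_{j\in J}$, a skew form on $\bZ J$, an indivisible $\beta\in\bN J$, and a stability $\eta$ with $\eta(\beta)=0$. If $\beta=e_j$, put $U[\beta,\eta]=U_j$. Otherwise let $U[\beta,\eta]$ be the tower whose branches are the $U_j$ for $j$ in the support of $\beta$, decorated with the restrictions of the form, of $\beta$ and of $\eta$. Three or more branches are listed according to any fixed rule, say lexicographically.

To each tower $T$ we now attach a set $J(T)$ of \bemph{pieces} and a skew form on $\bZ J(T)$. Each piece $j$ has a \bemph{level} $\ell(j)\geq1$, a \bemph{position} $\pos(j)\in\bZ$, and a tower $U_j$. There is a shift $\tau$ on $J(T)$ that adds $1$ to positions and preserves everything else. The definition is recursive.

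\begin{enumerate}
\item[(R1)] If $T$ is a leaf, there is one piece in each position. Its level is $1$ and its tower is a leaf. The form is zero.

\item[(R2)] If $T$ has at least three branches, there is one piece in each position for each splitting $\ell\gamma=\sum_h\beta_h\alpha_h$ of $(\gamma,\theta)$. Its level is $\ell$ and its tower is
\[
\bigl(T[\alpha_1,\theta_t],\dots,T[\alpha_p,\theta_t];\ (B(\alpha_h,\alpha_{h'}))_{h,h'},\ \beta,\ -\beta^\vee\bigr).
\]
The form is zero.

\item[(R3)] Let $T$ have two branches. If the root is not live, then $J(T)$ is empty. Otherwise put $K=J(T_1)\sqcup J(T_2)$. Extend the two given forms to $\bZ K$ by setting, for $j\in J(T_1)$ and $j'\in J(T_2)$,
\[
\la e_j,e_{j'}\ra=
\begin{cases}
\ell(j)\ell(j')&\text{if }0\leq\pos(j')-\pos(j)<m,\\
0&\text{otherwise.}
\end{cases}
\]
Define $b\mapsto\bar b\in\bZ^2$ by $\bar e_j=\ell(j)e_i$ for $j\in J(T_i)$, and put $\eta(b)=\gamma_1\bar b_2-\gamma_2\bar b_1$.

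The pieces of $T$ are the connected indivisible $\beta\in\bN K$ with $\bar\beta=\ell\gamma$ for some $\ell$. Such a piece has level $\ell$ and tower $U[\beta,\eta]$, and its position is the least position in its support. The pairing of two pieces is their pairing in $\bZ K$.
\end{enumerate}

By induction, $|U_j|=\ell(j)|T|$. A \bemph{step} from $T$ is a piece $j\in J(T)$ of level $1$ and position $0$. We write it as $T\to U_j$, and we give it the weight
\[
s(e_j)=\sum_{n>0}\la e_j,e_{\tau^nj}\ra.
\]
Different pieces count as different steps, even if they have the same tower. A \bemph{cascade} from $T$ is a sequence of $r\geq0$ steps
\[
T=T^0\to T^1\to\cdots\to T^r
\]
such that $T^r$ is elementary and no earlier tower is reduced. Its weight $\wt$ is the sum of the weights of its steps. We denote the set of cascades from $T$ by $\casc(T)$.

\begin{example}\label{ex:small}
Let $T$ have two leaves as branches and a live root with $m\geq2$. Write $x_n$ and $y_n$ for the basis vectors of $\bZ K$, so that $\la x_n,y_{n+k}\ra=1$ for $0\leq k<m$.

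For $\gamma=(1,1)$ the steps are the vectors $x_0+y_k$ with $0\leq k<m$. Each leads to an elementary tower, and has weight $m-1-2k$. We obtain the centered Poincar\'e polynomial of $\mathbb P^{m-1}$.

For $\gamma=(1,2)$ the steps are the vectors $x_0+y_k+y_l$ with $0\leq k\leq l<m$. If $k=l$, the new tower is reduced but not elementary. If $k<l$, it has three branches, and its steps are the splittings $(x_0+y_k)+y_l$ and $(x_0+y_l)+y_k$. Both lead to reduced towers, and the lower node is live in exactly one of them. So there is one cascade for each pair $k<l$, of weight $2(m-1-k-l)$. These match the Schubert cells of the Grassmannian of $2$-planes in $\mathbb C^m$.
\end{example}

\subsection{The series of a tower}
Define $g_T\coloneqq E$ if $T$ is a leaf. Otherwise let $\p S(T)$ be the system on $[k]$ with form $B$ and series $g_{T_1},\dots,g_{T_k}$, and define $g_T\coloneqq W_{\gamma,\theta}(\p S(T))$. The quantity we wish to count is
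\[
\Omega(T)\coloneqq(v-v^{-1})\,[x]\,g_T(x).
\]

\begin{lemma}\label{lem:reduced}
If $T$ has two branches and its root is not live, then $g_T=1$. If $T$ is reduced, then $g_T=E$ when $T$ is elementary, and $g_T=1$ otherwise.
\end{lemma}
\begin{proof}
Let $T$ have two branches. Lemma~\ref{lem:triangular} gives
\begin{align}\label{eq:binary}
G(\p S(T))=g_{T_1}(z^{e_1})\,g_{T_2}(z^{e_2}).
\end{align}
If $m=0$, then $\gamma$ is not connected. If $m>0$ and $\theta(e_1)\geq0$, then $(\theta,\gamma^\vee)$ is positive on $e_1$ and negative on $e_2$. In both cases $g_T=1$. We also have $g_T=1$ if $g_{T_1}$ or $g_{T_2}$ equals $1$.

By induction, it remains to treat a live root with $m=1$ and $g_{T_1}=g_{T_2}=E$. By \eqref{eq:pentagon}, the product \eqref{eq:binary} equals $E(z^{e_2})E(z^{e_1+e_2})E(z^{e_1})$, where $\theta(e_2)>0>\theta(e_1)$. So $g_T=E$ if $\gamma=(1,1)$, and $g_T=1$ otherwise.
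\end{proof}

The following proposition is the heart of the argument. It concerns the whole series $g_T$, as it must, because $\Omega(T)$ depends on the higher coefficients of the series of the branches. Let $\p R(T)$ be the system on $J(T)$ with series $g_{U_j}$. We identify the quantum torus of a one-element set with $\bQ(v)[[x]]$.

\begin{proposition}\label{prop:pieces}
The map $e_j\mapsto\ell(j)$ makes $J(T)$ a covering of a one-element set, and
\[
\Tr G(\p R(T))=g_T.
\]
\end{proposition}
\begin{proof}
In cases (R1) and (R2) the form is zero, and there are finitely many orbits of each level. The trace is then $\prod_{\pos(j)=0}g_{U_j}(x^{\ell(j)})$. For a leaf this is $E$, and in case (R2) it is $g_T$ by Proposition~\ref{prop:flow}.

In case (R3) we may assume, by Lemma~\ref{lem:reduced}, that the root is live. By induction the proposition holds for $T_1$ and $T_2$. For $j\in J(T_1)$ and $j'\in J(T_2)$ we have
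\[
\sum_n\la e_j,\tau^ne_{j'}\ra=m\,\ell(j)\ell(j')=B(\bar e_j,\bar e_{j'}).
\]
For two pieces of the same branch the corresponding sum is zero. Thus $K$ is a covering of the set $\{1,2\}$ with the form $B$.

Let $\p K$ be the system on $K$ with series $g_{U_j}$. The pairings from $J(T_1)$ to $J(T_2)$ are nonnegative, so Lemma~\ref{lem:triangular} gives $G(\p K)=G(\p R(T_1))\,G(\p R(T_2))$. Since $\Tr$ is multiplicative, the induction hypothesis and \eqref{eq:binary} give
\[
\Tr G(\p K)=g_{T_1}(z^{e_1})\,g_{T_2}(z^{e_2})=G(\p S(T)).
\]
As the root is live, $\theta$ has kernel $\bZ\gamma$, and its pullback to $\bZ K$ has the same signs as $\eta$. By construction $\p K_\eta=\p R(T)$. So \eqref{eq:trace_theta} and Lemma~\ref{lem:local} give
\begin{align}\label{eq:key}
g_T(z^\gamma)=G(\p S(T))^0_\theta=\Tr\bigl(G(\p K)^0_\eta\bigr)=\Tr\bigl(\pi G(\p R(T))\bigr).
\end{align}

The pieces of $T$ are connected vectors, so they form finitely many orbits in each level. For two pieces $\beta,\beta'$ we have $\sum_n\la\beta,\tau^n\beta'\ra=B(\bar\beta,\bar\beta')=0$, since $\bar\beta$ and $\bar\beta'$ are multiples of $\gamma$. Hence $J(T)$ is a covering of a one-element set. Finally, $\pi$ commutes with $\tau$ and preserves the forms, so it preserves $s$. The right side of \eqref{eq:key} is therefore $\Tr G(\p R(T))$ evaluated at $x=z^\gamma$.
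\end{proof}

Next we show that steps cannot go on forever. Let $L(T)$ be the number of leaves of $T$ and $N(T)$ the number of its internal nodes. Then $0\leq N(T)<L(T)\leq|T|$.

\begin{lemma}\label{lem:progress}
Let $j\in J(T)$. Then $L(U_j)\geq L(T)$. If equality holds, then $\ell(j)=1$ and $N(U_j)\geq N(T)$. If equality holds in both inequalities, then $U_j$ is reduced.
\end{lemma}
\begin{proof}
Case (R1) is clear. In case (R2), the supports of the $\alpha_h$ cover $[k]$. So $L(U_j)\geq L(T)$, with equality only if these supports are disjoint. In that event the $\alpha_h$ are linearly independent vectors in $\ker\theta_t$, and hence $p=2$. The vector $\beta_1\alpha_1+\beta_2\alpha_2$ is then indivisible, so $\ell(j)=1$. Since $k\geq3$, one of the two supports has more than one element, and $N(U_j)>N(T)$.

In case (R3) we use induction. The support of a piece $\beta$ meets both $J(T_1)$ and $J(T_2)$, which gives the first inequality. If equality holds, then $\beta=b_1e_{j_1}+b_2e_{j_2}$ with $j_i\in J(T_i)$ and $L(U_{j_i})=L(T_i)$. So $\ell(j_i)=1$ and $N(U_{j_i})\geq N(T_i)$. This gives the second inequality. It also shows that $\bar\beta=(b_1,b_2)$ is indivisible, so that $\beta$ has level $1$. As $\beta$ is connected, we have $\la e_{j_1},e_{j_2}\ra=1$. If the second inequality is an equality too, then both $U_{j_i}$ are reduced, and so is $U[\beta,\eta]$.
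\end{proof}

\begin{theorem}\label{thm:cascade}
For every tower $T$, the set $\casc(T)$ is finite, each cascade has at most $|T|^2$ steps, and
\[
\Omega(T)=\sum_{C\in\casc(T)}v^{\wt(C)}.
\]
\end{theorem}
\begin{proof}
The vectors in $\bN J(T)$ of total level $1$ are the $e_j$ with $\ell(j)=1$. So taking the coefficient of $x$ in Proposition~\ref{prop:pieces} gives the finite sum
\begin{align}\label{eq:recursion}
\Omega(T)=\sum_{\text{steps }j}v^{s(e_j)}\,\Omega(U_j).
\end{align}
Steps preserve size. By Lemma~\ref{lem:progress}, a step either ends at a reduced tower or increases the pair $(L,N)$ lexicographically. There are at most $|T|^2$ such pairs. We may therefore iterate \eqref{eq:recursion} until only reduced towers remain. By Lemma~\ref{lem:reduced}, the elementary ones have $\Omega=1$ and the others have $\Omega=0$.
\end{proof}

\section{The polynomials \texorpdfstring{$P_{d,\theta}$}{P} and \texorpdfstring{$A_d$}{A}}
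\label{sec:quivers}

Let $Q$ have vertex set $Q_0$ and $m_{ij}$ arrows from $i$ to $j$. Its Euler form is $\chi(d,d')=\sum_id_id'_i-\sum_{i,j}m_{ij}d_id'_j$. Let $\theta:\bZ Q_0\to\bZ$ be linear. A nonzero $d\in\bN Q_0$ is \bemph{$\theta$-coprime} if $\theta(d)=0$ and $\theta(d')\neq0$ for $0<d'<d$. Such a $\theta$ exists exactly when $d$ is indivisible.

\subsection{The case of quiver moduli}
Let $d$ be $\theta$-coprime. A complex representation of dimension vector $d$ is stable if $\theta$ is positive on the dimension vectors of its proper nonzero subrepresentations. The stable representations have a smooth moduli space $M_{d,\theta}$, and we put
\[
P_{d,\theta}(v)\coloneqq\sum_i\dim H^i_c(M_{d,\theta},\bQ)\,v^i.
\]
Give $\bZ Q_0$ the form $\la e_i,e_j\ra=m_{ij}-m_{ji}$, and let
\[
F_Q\coloneqq\sum_{d}\frac{v^{-\chi(d,d)}}{\prod_i(q^{-1})_{d_i}}\,z^d.
\]
Reineke's theorem (\cite{Rei03}; see \cite[Theorem 2.2]{Rei15} for arbitrary quivers) computes $P_{d,\theta}$ by the Harder--Narasimhan recursion. In our notation it reads
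\begin{align}\label{eq:reineke}
P_{d,\theta}(v)=v^{1-\chi(d,d)}(v-v^{-1})\,[z^d](F_Q)^0_\theta.
\end{align}

Let $\tau$ act on $Q_0\times\bZ$ by $\tau(i,n)=(i,n+1)$, and put $\bar e_{i,n}=e_i$. Let $\widehat Q$ be the system on $Q_0\times\bZ$ in which all series equal $E$ and
\[
\la e_{i,n},e_{j,n+1}\ra=m_{ij}.
\]
Pairings that are not determined by this and by skew-symmetry are zero. This is a covering of $Q_0$.

\begin{proposition}\label{prop:hat}
We have $\Tr G(\widehat Q)=F_Q$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:triangular} on finite subsets of $Q_0\times\bZ$. It shows that $G(\widehat Q)$ is the product in Lemma~\ref{lem:product} with $h=\prod_iE(z^{e_{i,0}})$. Since $s(\sum_id_ie_{i,0})=\sum_{i,j}m_{ij}d_id_j$, we have $\Phi(h)=F_Q$.
\end{proof}

\subsection{The case of Kac polynomials}
Now give $\bZ Q_0$ the zero form, and put $c_{ij}=m_{ij}+m_{ji}$. Let
\[
H_Q\coloneqq\sum_{(n_{ik})}\frac{v^{\sum_{i,j,k,l}(c_{ij}-2\delta_{ij})\min(k,l)\,n_{ik}n_{jl}}}{\prod_{i,k}(q^{-1})_{n_{ik}}}\ z^{\sum_{i,k}k\,n_{ik}e_i}.
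\]
The sum is over finitely supported families of nonnegative integers $n_{ik}$, with $i\in Q_0$ and $k\geq1$. Hua's formula \cite{Hua00} (see also \cite{HLRV13}) states that
\begin{align}\label{eq:hua}
\log H_Q=\sum_{k\geq1}\sum_{d\neq0}\frac{A_d(q^k)}{k\,(q^k-1)}\,z^{kd}.
\end{align}

Let $\widetilde Q$ be the system on $Q_0\times\bZ$ in which all series equal $E$ and
\[
\la e_{i,n},e_{j,n+1}\ra=c_{ij},\qquad\la e_{i,n},e_{j,n+2}\ra=-\delta_{ij}.
\]
As before, the remaining pairings are zero or given by skew-symmetry. This is a covering of $Q_0$ with the zero form. For Dynkin quivers it is the infinite quiver of Hernandez and Leclerc \cite{HL16}.

To factor $G(\widetilde Q)$ we use the mutation invariance of cluster scattering diagrams, which is due to \cite{GHKK18}; see \cite{DM21,Mou19} for the quantum case. We include a short proof. Consider a lattice of finite rank with a skew form. For a basis $\p B$, let $G_{\p B}$ be the element attached to the system on $\p B$ with all series equal to $E$. It is a formal sum supported on $\bN\p B$. The \bemph{mutation} of $\p B$ at $c\in\p B$ is the basis obtained by replacing $c$ with $-c$, and every other $e\in\p B$ with $e+\max(0,-\la c,e\ra)\,c$.

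\begin{lemma}\label{lem:mutation}
If $\p B'$ is the mutation of $\p B$ at $c$, then $E(z^c)^{-1}G_{\p B}=G_{\p B'}E(z^{-c})^{-1}$ as formal sums.
\end{lemma}
\begin{proof}
Put $C=\bN\p B$ and $C'=\bN\p B'$. On the two quantum tori, consider the automorphisms
\[
\psi(X)=E(z^c)XE(z^c)^{-1},\qquad\psi'(X)=E(z^{-c})^{-1}XE(z^{-c}).
\]
Let $\rho$ be the isometry $a\mapsto a+\la c,a\ra c$, acting on exponents. Let $\mathfrak h$ be the set of formal sums $X$ supported on $(C\cap C')\setminus\{0\}$ with $\psi X=\rho\psi'X$.

Write $k=\la c,a\ra$, and let $\qbinom kj$ be the Gaussian binomial coefficient normalized to be invariant under $v\mapsto v^{-1}$. From $E(qx)=(1+vx)E(x)$ we get
\begin{align*}
\psi(z^a)&=\sum_j\qbinom kjz^{a+jc},&\psi'(z^a)&=\sum_j\qbinom kjz^{a-jc}&&(k\geq0),\\
\psi^{-1}(z^a)&=\sum_j\qbinom{-k}jz^{a+jc},&\psi'^{-1}(z^a)&=\sum_j\qbinom{-k}jz^{a-jc}&&(k<0).
\end{align*}
Hence $\mathfrak h$ contains $X_a\coloneqq z^a$ if $k\geq0$ and $0\neq a\in C\cap C'$. It also contains $X_a\coloneqq\psi^{-1}(z^a)$ if $k<0$ and $a\in C\cap\rho C'$.

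For $H\in1+\mathfrak h$, put
\[
G=E(z^c)H=\psi(H)E(z^c),\qquad G'=HE(z^{-c})=E(z^{-c})\psi'(H).
\]
The initial series of $G$ at $c$ and of $G'$ at $-c$ equal $E$. Let $\gamma\neq\pm c$ be indivisible. If $\la c,\gamma\ra\geq0$, then Lemma~\ref{lem:initial}(1) lets us compute initial series at $\gamma$ with a stability that is positive on $c$. So $G$, $H$ and $G'$ have the same initial series at $\gamma$. If $\la c,\gamma\ra<0$, then $\gamma^\vee$ is negative on $c$. So the initial series of $G$ at $\gamma$ is that of $\psi(H)=\rho\psi'(H)$, and this is the initial series of $G'$ at $\rho^{-1}\gamma$. It follows that $G=G_{\p B}$ implies $G'=G_{\p B'}$.

It remains to choose $H$ so that $G=G_{\p B}$. Define the degree of a vector as the sum of its $\p B$-coordinates other than the one at $c$. Suppose that $[z^a]\log G^0_{a^\vee}$ has the desired value in all degrees less than $n$, but not at some $a$ of degree $n$. Then $a$ is a multiple of an element of $\p B$, or else this coefficient is nonzero. In either case the previous paragraph shows that $a\in C\cap C'$ if $\la c,a\ra\geq0$, and that $a\in C\cap\rho C'$ otherwise. So $X_a$ is defined. Adding a multiple of $X_a$ to $H$ corrects the coefficient at $a$. It changes no other such coefficient of degree at most $n$, because $\la c,\cdot\ra$ is constant on $a+\bZ c$. Starting from $H=1$, we obtain $H$ one degree at a time.
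\end{proof}

The mutations in the next proof form a green sequence of a kind that is well known for triangle products; compare \cite{HL16,Kel11,GK20}.

\begin{proposition}\label{prop:tilde}
We have $\Tr G(\widetilde Q)=H_Q$.
\end{proposition}
\begin{proof}
Put $\sigma_{ik}=e_{i,0}+e_{i,2}+\cdots+e_{i,2k-2}$. We first show that $G(\widetilde Q)$ is the product in Lemma~\ref{lem:product} with
\[
h=\prod_{i\in Q_0}\bigl(E(z^{\sigma_{i1}})E(z^{\sigma_{i2}})E(z^{\sigma_{i3}})\cdots\bigr).
\]
It suffices to check this on the finite sets $Q_0\times\{n_0,\dots,n_1\}$. We remove their elements one at a time, in increasing order of the second coordinate. After a shift, we are in the following situation. The basis $\p B$ consists of all $e_{j,n}$ with $1\leq n\leq n_1$ and of some of the $e_{j,0}$, including $e_{i,0}$. Let $f_k=e_{i,2k-2}$ for $k\in[r]$ be the vectors of this form in $\p B$, and abbreviate $\sigma_{ik}$ to $\sigma_k$. We must prove that
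\begin{align}\label{eq:peel}
G_{\p B}=E(z^{\sigma_1})\cdots E(z^{\sigma_r})\,G_{\p B\setminus\{f_1\}}.
\end{align}

Put $\p B_0=\p B$. For $k\in[r]$, obtain $\p B_k$ from $\p B$ by replacing $f_1,\dots,f_r$ with
\[
f_2,\dots,f_k,\ -\sigma_k,\ \sigma_{k+1},\ f_{k+2},\dots,f_r,
\]
omitting $\sigma_{r+1}$. The pairing of $\sigma_k$ with $-\sigma_{k-1}$ and with $f_{k+1}$ is $-1$. Its pairing with each other $f_l\in\p B_{k-1}$ is zero. Its pairing with a remaining basis vector $e_{j,n}$ is $c_{ij}$ if $n=2k-1$, and zero otherwise; here we use $n\geq0$. So $\p B_k$ is the mutation of $\p B_{k-1}$ at $\sigma_k$.

The vectors $-\sigma_1,\dots,-\sigma_k$ lie in $\bN\p B_k$. Hence we may apply Lemma~\ref{lem:mutation} repeatedly, and we obtain
\[
E(z^{\sigma_k})^{-1}\cdots E(z^{\sigma_1})^{-1}G_{\p B}=G_{\p B_k}E(z^{-\sigma_k})^{-1}\cdots E(z^{-\sigma_1})^{-1}.
\]
Take $k=r$. The $f_1$-coordinates of the exponents are nonnegative on the left and nonpositive on the right, so they all vanish. The left side therefore equals its restriction to $\p B\setminus\{f_1\}$, which is $G_{\p B\setminus\{f_1\}}$. This proves \eqref{eq:peel}.

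It remains to compute $\Phi(h)$. Put $\kappa(a,b)=\sum_{n\geq0}\la a,\tau^nb\ra$. Then $s(a)=\kappa(a,a)$. In \eqref{eq:Sk} we have $S_0=2\kappa(a,b)$, since the form on $\bZ Q_0$ is zero. Directly from the definition,
\[
\kappa(\sigma_{ik},\sigma_{jl})=(c_{ij}-\delta_{ij})\min(k,l)-\delta_{ij}\min(k,l-1).
\]
This equals $(c_{ij}-2\delta_{ij})\min(k,l)$ if $\sigma_{ik}$ precedes $\sigma_{jl}$ in $h$, and it is larger by $1$ if $(i,k)=(j,l)$. So $\Phi$ sends the ordered product of the $z^{n_{ik}\sigma_{ik}}$ to a monomial in which the exponent of $v$ is
\[
\sum_{i,j,k,l}(c_{ij}-2\delta_{ij})\min(k,l)\,n_{ik}n_{jl}+\sum_{i,k}n_{ik}^2.
\]
The last sum cancels the factors $v^{-n_{ik}^2}$ in the coefficients of $E$. Thus $\Phi(h)=H_Q$.
\end{proof}

\subsection{The main theorem}
Let $\p C$ be $\widehat Q$ or $\widetilde Q$, and let $d$ be $\theta$-coprime. A \bemph{lift} of $d$ is a vector $a\in\bN(Q_0\times\bZ)$ that is connected in $\p C$, satisfies $\bar a=d$, and has $0$ as the least second coordinate in its support. There are finitely many lifts, and they are indivisible. Attach a leaf $U_{i,n}$ to each $(i,n)$, and put $T_a\coloneqq U[a,\theta]$, using the form of $\p C$. Define
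\[
\casc(\p C,d,\theta)\coloneqq\{(a,C):a\text{ is a lift of }d,\ C\in\casc(T_a)\},
\]
with $\wt(a,C)\coloneqq s(a)+\wt(C)$. Here $s(a)$ is given by \eqref{eq:s} for the form of $\p C$.

\begin{theorem}\label{thm:main}
Let $Q$ be any finite quiver, and let $d$ be $\theta$-coprime. Then
\[
P_{d,\theta}(v)=v^{1-\chi(d,d)}\sum_{(a,C)\in\casc(\widehat Q,d,\theta)}v^{\wt(a,C)}
\]
and
\[
A_d(v^2)=v\sum_{(a,C)\in\casc(\widetilde Q,d,\theta)}v^{\wt(a,C)}.
\]
\end{theorem}
\begin{proof}
Let $G=G(\p C)$, and let $a$ be a lift. By coprimality, $\theta$ and $(\theta,a^\vee)$ have the same signs on all $0\leq b\leq a$. Hence $\Omega(T_a)=(v-v^{-1})[z^a]\log G^0_\theta$. Recall that $\log G^0_\theta$ is supported on connected vectors. So \eqref{eq:trace_theta} and Theorem~\ref{thm:cascade} give
\[
(v-v^{-1})\,[z^d]\log(\Tr G)^0_\theta=\sum_{\text{lifts }a}v^{s(a)}\Omega(T_a)=\sum_{(a,C)}v^{\wt(a,C)}.
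\]

For $\p C=\widehat Q$ we have $\Tr G=F_Q$ by Proposition~\ref{prop:hat}. By coprimality, the logarithm does not affect the coefficient of $z^d$. The first formula now follows from \eqref{eq:reineke}.

For $\p C=\widetilde Q$ we have $\Tr G=H_Q$ by Proposition~\ref{prop:tilde}. The quantum torus of $Q_0$ is commutative in this case, so the left side equals $(v-v^{-1})[z^d]\log H_Q$. As $d$ is indivisible, \eqref{eq:hua} shows that this is $v^{-1}A_d(v^2)$.
\end{proof}

\begin{example}
Let $Q$ have three arrows $1\to2$, with $d=(2,3)$ and $\theta=(-3,2)$. There is one lift to $\widehat Q$. It has $s=0$, and its tower is as in Example~\ref{ex:small}, with $m=3$ and $\gamma=(2,3)$. Write $01|012$ for the step $x_0+x_1+y_0+y_1+y_2$, and so on. The first steps that extend to cascades are as follows.
\[
\begin{array}{l|r|c}
\text{steps}&\text{weight}&\Omega\text{ of the new tower}\\\hline
01|012&5&v+v^{-1}\\
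01|013,\ \ 01|112,\ \ 02|023&2&1\\
00|012,\ \ 02|024,\ \ 02|123&0&1\\
01|023,\ \ 01|122,\ \ 02|124&-2&1\\
01|123&-5&v+v^{-1}
\end{array}
\]
We get $13$ cascades, and the familiar even Betti numbers $1,1,3,3,3,1,1$.

Next let $Q$ have one arrow $1\to2$ and a loop at $2$, with $d=(1,2)$ and $\theta=(-2,1)$. The lift $a=e_{1,0}+e_{2,1}+e_{2,2}$ to $\widetilde Q$ has $s(a)=2$ and $\Omega(T_a)=v+v^{-1}$. Its two cascades account for $A_d(q)=q^2+q$.
\end{example}

\begin{remark}\label{rem:nakajima}
Let $\mathfrak M$ be a nonempty Nakajima quiver variety with nonzero framing and generic stability. Replacing the framing by one new vertex of dimension $1$ \cite{CB01} gives a quiver with an indivisible dimension vector $d$. By \cite{CBV04,HLRV13}, the odd cohomology of $\mathfrak M$ vanishes, and $\dim H^{2i}(\mathfrak M)$ is the coefficient of $q^{\dim\mathfrak M/2-i}$ in $A_d(q)$. So Theorem~\ref{thm:main} applies to all these varieties, with no condition on the original dimension vector.
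\end{remark}

We end by checking that cascades are small.

\begin{corollary}\label{cor:sharpP}
Let the input consist of the matrix $(m_{ij})$ and an indivisible vector $d$, both written in unary, together with an integer $k$. Then the coefficient of $q^k$ in $A_d(q)$ is in $\#\mathrm P$. So is $\dim H^k_c(M_{d,\theta},\bQ)$, if the input also contains a $\theta$ for which $d$ is $\theta$-coprime.
\end{corollary}
\begin{proof}
Let $D$ be the sum of the entries of $d$. For the first claim we must choose a stability. Put $w(a)=\sum_i(D^2+1)^ia_i$ and $\theta(a)=Dw(a)-w(d)\sum_ia_i$, where $Q_0$ is numbered $1,2,\dots$. For $0<a<d$, the integers $Da_i-d_i\sum_ja_j$ are at most $D^2$ in absolute value and are not all zero. Hence $\theta(a)\neq0$.

Let $M\geq1$ bound the absolute values of the pairings between basis vectors of $\p C$. The support of a lift lies in $Q_0\times\{0,\dots,2D\}$. Every tower in a cascade has size $D$, so it has at most $D$ leaves and all its entries $\gamma_i$ are at most $D$. Induction through (R1)--(R3) gives the bounds
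\[
|B(e_i,e_{i'})|\leq M|T_i||T_{i'}|,\qquad|\la e_j,e_{j'}\ra|\leq M|U_j||U_{j'}|
\]
at every node and for all pieces. In particular $m\leq MD^2$ at every node with two branches.

A step unfolds through (R3) into at most $D$ pieces of type (R1) or (R2). By connectedness, their positions lie between $0$ and $MD^3$. A stability created by (R3), or at the root in (R2), has entries bounded by a polynomial in $M$ and $D$. Passing from $\theta$ to $\theta_t$ adds at most $D$ coordinates. After clearing a positive denominator, it multiplies the bound on the entries by a polynomial in $M$ and $D$.

There are at most $D^2$ steps. So a pair $(a,C)$ has an encoding of polynomial length, which is unique once all supports are listed in a fixed order. The conditions in (R1)--(R3) can be checked, and the weight computed, in polynomial time. Now apply Theorem~\ref{thm:main}.
\end{proof}

One should not expect a formula that can be evaluated in polynomial time. If $Q$ is connected and $d=(1,\dots,1)$, then $A_d(0)$ is the value at $(1,0)$ of the Tutte polynomial of the underlying graph, and computing this value is $\#\mathrm P$-hard \cite{JVW90}.

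\begin{thebibliography}{GHKK18}

\bibitem[AB22]{AB22} H.~Arg\"uz and P.~Bousseau, The flow tree formula for Donaldson--Thomas invariants of quivers with potentials, \emph{Compos. Math.} 158 (2022).

\bibitem[AP19]{AP19} S.~Alexandrov and B.~Pioline, Attractor flow trees, BPS indices and quivers, \emph{Adv. Theor. Math. Phys.} 23 (2019).

\bibitem[BF22]{BF22} M.~Boos and H.~Franzen, Weight spaces and attracting sets for torus actions on quiver moduli, \emph{Bull. Lond. Math. Soc.} 54 (2022).

\bibitem[BLM25]{BLM25} A.~Burcroff, K.~Lee and L.~Mou, Positivity of generalized cluster scattering diagrams, arXiv:2503.03719.

\bibitem[CB01]{CB01} W.~Crawley-Boevey, Geometry of the moment map for representations of quivers, \emph{Compositio Math.} 126 (2001).

\bibitem[CBV04]{CBV04} W.~Crawley-Boevey and M.~Van den Bergh, Absolutely indecomposable representations and Kac--Moody Lie algebras, \emph{Invent. Math.} 155 (2004).

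\bibitem[DM21]{DM21} B.~Davison and T.~Mandel, Strong positivity for quantum theta bases of quantum cluster algebras, \emph{Invent. Math.} 226 (2021).

\bibitem[Efi12]{Efi12} A.~I.~Efimov, Cohomological Hall algebra of a symmetric quiver, \emph{Compos. Math.} 148 (2012).

\bibitem[ER09]{ER09} J.~Engel and M.~Reineke, Smooth models of quiver moduli, \emph{Math. Z.} 262 (2009).

\bibitem[FK94]{FK94} L.~D.~Faddeev and R.~M.~Kashaev, Quantum dilogarithm, \emph{Modern Phys. Lett. A} 9 (1994).

\bibitem[GHKK18]{GHKK18} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, Canonical bases for cluster algebras, \emph{J. Amer. Math. Soc.} 31 (2018).

\bibitem[GK20]{GK20} V.~Genz and G.~Koshevoy, Maximal green sequences for triangle products, preprint (2020).

\bibitem[HL16]{HL16} D.~Hernandez and B.~Leclerc, A cluster algebra approach to $q$-characters of Kirillov--Reshetikhin modules, \emph{J. Eur. Math. Soc.} 18 (2016).

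\bibitem[HLRV13]{HLRV13} T.~Hausel, E.~Letellier and F.~Rodriguez-Villegas, Positivity for Kac polynomials and DT-invariants of quivers, \emph{Ann. of Math.} 177 (2013).

\bibitem[HS02]{HS02} T.~Hausel and B.~Sturmfels, Toric hyperk\"ahler varieties, \emph{Doc. Math.} 7 (2002).

\bibitem[Hua00]{Hua00} J.~Hua, Counting representations of quivers over finite fields, \emph{J. Algebra} 226 (2000).

\bibitem[JVW90]{JVW90} F.~Jaeger, D.~L.~Vertigan and D.~J.~A.~Welsh, On the computational complexity of the Jones and Tutte polynomials, \emph{Math. Proc. Cambridge Philos. Soc.} 108 (1990).

\bibitem[Kac83]{Kac83} V.~G.~Kac, Root systems, representations of quivers and invariant theory, in \emph{Invariant theory}, Lecture Notes in Math. 996, Springer, 1983.

\bibitem[Kel11]{Kel11} B.~Keller, On cluster theory and quantum dilogarithm identities, in \emph{Representations of algebras and related topics}, Eur. Math. Soc., 2011.

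\bibitem[KRT21]{KRT21} M.~Konvalinka, M.~Reineke and V.~Tewari, Divisors on complete multigraphs and Donaldson--Thomas invariants of loop quivers, arXiv:2111.07071.

\bibitem[KS14]{KS14} M.~Kontsevich and Y.~Soibelman, Wall-crossing structures in Donaldson--Thomas invariants, integrable systems and mirror symmetry, in \emph{Homological mirror symmetry and tropical geometry}, Springer, 2014.

\bibitem[Mou19]{Mou19} L.~Mou, Scattering diagrams of quivers with potentials and mutations, arXiv:1910.13714.

\bibitem[Pak22]{Pak22} I.~Pak, What is a combinatorial interpretation?, arXiv:2209.06142.

\bibitem[Rei03]{Rei03} M.~Reineke, The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli, \emph{Invent. Math.} 152 (2003).

\bibitem[Rei04]{Rei04} M.~Reineke, The use of geometric and quantum group techniques for wild quivers, arXiv:math/0304193.

\bibitem[Rei09]{Rei09} M.~Reineke, Localization in quiver moduli, \emph{J. Reine Angew. Math.} 631 (2009).

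\bibitem[Rei15]{Rei15} M.~Reineke, Quiver moduli and small desingularizations of some GIT quotients, arXiv:1511.08316.

\bibitem[RRT22]{RRT22} M.~Reineke, B.~Rhoades and V.~Tewari, Zonotopal algebras, orbit harmonics, and Donaldson--Thomas invariants of symmetric quivers, arXiv:2207.11861.

\bibitem[Wei13]{Wei13} T.~Weist, Localization in quiver moduli spaces, \emph{Represent. Theory} 17 (2013).

\end{thebibliography}

\end{document}
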